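\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gf}{\mathsf{k}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\jv}{\mathbf{j}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Monomial ideals outside the curvilinear component]{Monomial ideals outside the curvilinear component of the punctual Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every monomial ideal of colength $n$ in $\gf[x_1,\dots,x_r]$ is a limit of ideals of $n$ distinct points. B\'erczi conjectured the punctual analogue, that every such ideal is a limit of curvilinear ideals supported at the origin, and a proof was announced by B\'erczi and Svendsen. We show that this is false for every $r\geq 4$, in every characteristic. There are explicit counterexamples with $(r,n)=(5,11)$ and $(r,n)=(4,33)$, and almost every quadratic monomial ideal of finite colength is a counterexample. Moreover, no small collection of components can take the place of the curvilinear one: for $r\geq 4$ and $n$ large, at least $2^{n^{1/4}/50}$ irreducible components of the punctual Hilbert scheme are needed to cover its monomial points. The proofs rest on a combinatorial condition on the cotangent space of a monomial point, which forces all nearby local algebras to have the same Hilbert--Samuel function.
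\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of results}\label{SS:summary}

We work over an algebraically closed field $\gf$, with no restriction on the characteristic. Write
\[
 \gf[\xx]=\gf[x_1,\dots,x_r],\qquad \mm=(x_1,\dots,x_r),
\]
and let $\HH^n_r$ be the Hilbert scheme whose points $t$ correspond to the ideals $I_t\subseteq\gf[\xx]$ of colength $n$. The \textbf{punctual Hilbert scheme}
\[
 \PP^n_r=\{\,t\in\HH^n_r \mid \mm^n\subseteq I_t\,\}
\]
is the closed subset of ideals supported at the origin; we give it the reduced structure. It contains all the monomial ideals of colength $n$, which are the fixed points of the torus that rescales the variables.

Each of these two spaces has a distinguished irreducible component. For $\HH^n_r$ it is the closure of the locus of $n$ distinct points. For $\PP^n_r$ it is the \textbf{curvilinear component}
\[
 \CC^n_r=\overline{\{\,t\in\PP^n_r \mid \gf[\xx]/I_t\cong\gf[s]/(s^n)\,\}}.
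\]
Over the complex numbers $\PP^n_2=\CC^n_2$, by Brian\c{c}on's theorem \cite{Bri}, whereas both spaces are reducible for $r\geq3$ and $n$ large \cite{Iar}.

Hartshorne's method of distraction \cite{Har} shows that every monomial point lies on the distinguished component of $\HH^n_r$. This is the starting point of Huibregtse's study of the smoothness of monomial points \cite[Sec.\ 2.4]{Hui}. The corresponding problem for $\PP^n_r$, namely how the monomial points are distributed among its components, is a long-standing one; see the introduction of \cite{BS}. It matters for torus localization, since integrals over $\CC^n_r$ are used to compute Thom polynomials and tautological integrals. The expected answer has been the following:
\begin{equation}\label{E:claim}
 \text{\emph{every monomial ideal of colength $n$ lies in $\CC^n_r$.}}
\end{equation}
This was conjectured by B\'erczi \cite[Conj.\ 2.3]{Ber}, and it is stated, in characteristic zero, as the main theorem of B\'erczi and Svendsen \cite[Thm.\ 1.1]{BS}. The problem of exhibiting the degenerations that it promises has since been taken up by Turturean \cite{Tur}, who solved one instance in three variables.

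We prove that (\ref{E:claim}) is false for every $r\geq 4$, and that the monomial points are in fact scattered over a great many components.

Our tool is the description of the cotangent space of a monomial point by \emph{arrows}, which lead from monomials in the ideal to monomials outside it. Call a monomial ideal \emph{locked} if every arrow that lowers the degree, and whose head does not divide its tail, can be translated to zero. Theorem \ref{thm:main} states that
\[
 \text{locked}\ \Rightarrow\
 \left\{\begin{array}{l}
 \text{the Hilbert--Samuel function is constant on}\\
 \text{a neighborhood of the point in $\PP^n_r$.}
 \end{array}\right.
\]
We apply it in three ways.

\begin{description}
\item[Quadratic ideals] The ideal
\[
 (x_1^2,\dots,x_5^2,\ x_1x_3,\ x_2x_4,\ x_3x_5,\ x_4x_1,\ x_5x_2)
\]
has colength $11$ and does not lie in $\CC^{11}_5$. The only component of $\PP^{11}_5$ that contains it is a Grassmannian (Proposition \ref{prop:pentagon}). Among the monomial ideals of finite colength that are generated by quadrics, the proportion lying on the curvilinear component tends to zero exponentially fast as $r\to\infty$ (Theorem \ref{thm:almostall}).

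\item[Four variables] For every $p\geq2$ the ideal
\[
 (x_1,x_2)^{p+1}+(x_3,x_4)^{p+1}+(x_1x_3,\,x_2x_4)^p
\]
lies outside the curvilinear component (Corollary \ref{cor:four}). For $p=2$ its colength is $33$.

\item[Distribution among the components] For $r\geq 4$ and all large $n$, there are at least $2^{n^{1/4}/50}$ monomial ideals of colength $n$ no two of which lie on a common irreducible component of $\PP^n_r$ (Theorem \ref{thm:many}).
\end{description}

Since these results contradict \cite[Thm.\ 1.1]{BS}, we comment on the argument given there in Subsection \ref{SS:descent}. We do not settle (\ref{E:claim}) for $r=3$, and we do not know whether $11$ is the least colength of a counterexample.

\begin{rem}\label{rem:credit}
Arrows and their translation were introduced by Haiman \cite{Hai} for $r=2$, and extended to all $r$ by Huibregtse \cite{Hui}. The principle that a graded algebra with few tangents of negative degree has few deformations goes back to Iarrobino and Emsalem \cite{IE}; its general form is Jelisiejew's criterion of trivial negative tangents \cite{Jel}. That criterion cannot hold at a monomial ideal of colength $>1$, because such an ideal deforms to distinct points. The observation behind this paper is that the negative tangents responsible for that deformation cannot be followed inside $\PP^n_r$, and that a monomial ideal need have no others. Our four-variable ideals are modeled on those of \cite{Jel}, which are obtained by adding a single form to a sum of powers of $(x_1,x_2)$ and $(x_3,x_4)$.
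\end{rem}

\subsection{Table of contents}

\begin{enumerate}
\item[1.] Introduction.
 \begin{enumerate}
 \item[1.1] Summary of results.
 \item[1.2] Table of contents.
 \end{enumerate}
\item[2.] Coordinates near a monomial point.
 \begin{enumerate}
 \item[2.1] The chart $U_\beta$ and its grading.
 \item[2.2] Translation of arrows.
 \end{enumerate}
\item[3.] Locked basis sets.
 \begin{enumerate}
 \item[3.1] Definition of locked basis sets.
 \item[3.2] Main theorem on locked basis sets.
 \item[3.3] Proof of Theorem \ref{thm:main}.
 \end{enumerate}
\item[4.] Quadratic monomial ideals.
 \begin{enumerate}
 \item[4.1] A sufficient condition for a graph to be locked.
 \item[4.2] Example: The pentagon.
 \item[4.3] Example: The pentagon with extra variables.
 \end{enumerate}
\item[5.] Locked basis sets in four variables.
 \begin{enumerate}
 \item[5.1] Notation.
 \item[5.2] Admissible sets give locked basis sets.
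 \item[5.3] Example: The diagonal.
 \end{enumerate}
\item[6.] The number of components needed to cover the monomial points.
 \begin{enumerate}
 \item[6.1] A family of admissible sets.
 \item[6.2] The main theorem.
 \end{enumerate}
\end{enumerate}

\section{Coordinates near a monomial point}

This section collects the few facts that we need from \cite{Hui}, whose notation we keep.

\subsection{The chart $U_\beta$ and its grading}\label{SS:chart}

A \textbf{basis set} is a finite nonempty set $\beta$ of monomials that contains all the divisors of its members. The remaining monomials span a monomial ideal $I_\beta$ of colength $n=|\beta|$, which defines a point $t_\beta\in\PP^n_r$. We write $\jv\in\beta$ for $\xx^{\jv}\in\beta$, we let $|\av|$ denote the sum of the entries of $\av\in\mathbb{Z}^r$, and we let $\ev_1,\dots,\ev_r$ be the unit vectors.

The points $t\in\HH^n_r$ for which $\beta$ is a basis of $\gf[\xx]/I_t$ form an affine open neighborhood $U_\beta=\operatorname{Spec}(R)$ of $t_\beta$. There are functions $c^{\dv}_{\jv}\in R$, for $\dv\in\mathbb{N}^r$ and $\jv\in\beta$, that are characterized by the requirement that
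\begin{equation}\label{E:F}
 F_{\dv}=\xx^{\dv}-\sum_{\jv\in\beta}c^{\dv}_{\jv}\,\xx^{\jv}
\end{equation}
belong to the universal ideal. For $\dv\notin\beta$, the function $c^{\dv}_{\jv}$ is called an \textbf{arrow}, with \textbf{tail} $\xx^{\dv}$, \textbf{head} $\xx^{\jv}$, \textbf{vector} $\jv-\dv$, and \textbf{degree} $|\jv|-|\dv|$. The arrows generate the finitely generated $\gf$-algebra $R$, and they generate the maximal ideal $M\subseteq R$ of $t_\beta$ \cite[Sec.\ 2.3]{Hui}.

The torus $(\gf^*)^r$ preserves $U_\beta$ and $\PP^n_r$. By (\ref{E:F}), its action gives $R$ a $\mathbb{Z}^r$-grading in which each arrow is homogeneous, with \textbf{weight} equal to its vector. The \textbf{degree} of an element of weight $\av$ is $|\av|$.

The \textbf{Hilbert--Samuel function} of a point $t\in\PP^n_r$ is
\[
 h_t(k)=\dim_{\gf}\,(\mm^k+I_t)/(\mm^{k+1}+I_t).
\]
We write $h_\beta$ for $h_{t_\beta}$, so that $h_\beta(k)$ is the number of monomials of degree $k$ in $\beta$.

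\subsection{Translation of arrows}\label{SS:translation}

Let $\dv\notin\beta$ and $\jv\in\beta$. Expanding $x_i\cdot\xx^{\dv}$ in the basis $\beta$ in two ways gives
\[
 c^{\dv+\ev_i}_{\jv}=\sum_{\bv\in\beta}c^{\dv}_{\bv}\,c^{\bv+\ev_i}_{\jv}.
\]
The factor $c^{\bv+\ev_i}_{\jv}$ equals $1$ if $\bv+\ev_i=\jv$, and lies in $M$ otherwise. Hence, modulo $M^2$,
\begin{equation}\label{E:translate}
 c^{\dv+\ev_i}_{\jv}\equiv
 \begin{cases}
 c^{\dv}_{\jv-\ev_i} & \text{if $x_i$ divides $\xx^{\jv}$,}\\
 0 & \text{otherwise.}
 \end{cases}
\end{equation}

To \textbf{translate} an arrow is to multiply or divide its head and its tail by the same variable, any number of times, in such a way that the head is always in $\beta$ and the tail is always a monomial in $I_\beta$. This does not change the vector. We say that an arrow \textbf{exits} on division by $x_i$ if its tail divided by $x_i$ is a monomial in $I_\beta$, while its head is not divisible by $x_i$. We write $c\sim0$ if the arrow $c$ can be translated to one that exits. By (\ref{E:translate}),
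\begin{equation}\label{E:zero}
 c\sim0\ \Rightarrow\ c\in M^2.
\end{equation}
(The converse is proved in \cite[Sec.\ 3.2]{Hui}; we shall not need it.) Dividing by one variable at a time, we obtain at once:

\begin{lem}\label{lem:down}
Let $c$ be an arrow with $c\not\sim0$, and let $\mu\in I_\beta$ be a monomial that divides its tail. Then $c$ can be translated to an arrow with tail $\mu$. \qedsymbol
\end{lem}

\section{Locked basis sets}

\subsection{Definition of locked basis sets}

We say that $\beta$, or $I_\beta$, is \textbf{locked} if every arrow $c$ of negative degree satisfies at least one of the following conditions:
\begin{itemize}
\item $c\sim0$;
\item the head of $c$ divides its tail, that is, the vector of $c$ has no positive entry.
\end{itemize}

\begin{lem}\label{lem:morevars}
A locked basis set in $x_1,\dots,x_r$ is still locked when it is regarded as a basis set in $x_1,\dots,x_{r+1}$.
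\end{lem}

\emph{Proof:}
Let $c\not\sim0$ be an arrow of negative degree. If its tail does not involve $x_{r+1}$, then $c$ is one of the original arrows, and the hypothesis applies. Otherwise Lemma \ref{lem:down} translates $c$ to an arrow with tail $x_{r+1}$. Since the degree is negative, the head of that arrow is $1$.
\qedsymbol

\subsection{Main theorem on locked basis sets}

\begin{thm}\label{thm:main}
Let $\beta$ be a locked basis set of $n$ monomials, and let $Z$ be an irreducible component of $\PP^n_r$ that contains $t_\beta$. Then
\begin{enumerate}
\item[(a)] every arrow of negative degree vanishes identically on $Z\cap U_\beta$;
\item[(b)] $h_t=h_\beta$ for every $t\in Z\cap U_\beta$.
\end{enumerate}
\end{thm}

Before giving the proof, we record the form in which the theorem will be used.

\begin{cor}\label{cor:main}
Let $\beta$ and $\beta'$ be locked basis sets of $n$ monomials.
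\begin{enumerate}
\item[(a)] If $\beta$ contains at least two variables, then $t_\beta\notin\CC^n_r$.
\item[(b)] If $h_\beta\neq h_{\beta'}$, then no irreducible component of $\PP^n_r$ contains both $t_\beta$ and $t_{\beta'}$.
\end{enumerate}
\end{cor}

\emph{Proof:}
If $t_\beta\in\CC^n_r$, then $\CC^n_r\cap U_\beta$ contains a curvilinear point $t$, and so $h_\beta(1)=h_t(1)\leq1$. This proves (a). If a component $Z$ contains $t_\beta$ and $t_{\beta'}$, then there is a point $t\in Z\cap U_\beta\cap U_{\beta'}$, and $h_\beta=h_t=h_{\beta'}$. This proves (b).
\qedsymbol

\subsection{Proof of Theorem \ref{thm:main}}

Let $Y=Z\cap U_\beta$, and let $D$ be its coordinate ring. The torus is connected, so it preserves $Z$. Thus $D$ is a $\mathbb{Z}^r$-graded domain and a graded quotient of $R$. We use the same names for the arrows and for their images in $D$. Fix a finite set $\Gamma$ of arrows that generates $D$ as a $\gf$-algebra.

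Suppose that (a) is false. Then some member of $\Gamma$ of negative degree is nonzero in $D$. We shall specialize twice, to reach a point of $Y$ whose ideal cannot be supported at the origin.

\medskip
\emph{Step 1: The arrows of non-negative degree can be set to zero.}
Let $\mathfrak{a}\subseteq D$ be the ideal generated by all the arrows of degree $\geq0$. We claim that there is an arrow $g$ of negative degree that is not in the radical of $\mathfrak{a}$.

Since $Y$ is irreducible, it contains an irreducible curve through $t_\beta$ on which some member of $\Gamma$ of negative degree is not identically zero. Choose a point over $t_\beta$ on the normalization of this curve, and let
\[
 \nu\colon D\to\mathbb{N}\cup\{\infty\}
\]
be the order of vanishing at that point. Every arrow $c$ vanishes at $t_\beta$, so $\nu(c)\geq1$. Among the members of $\Gamma$ of negative degree, choose $g$ so that
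\[
 \lambda=\frac{\nu(g)}{-\deg(g)}
\]
is as small as possible. Then $0<\lambda<\infty$, and $\nu(c)\geq-\lambda\deg(c)$ for every $c\in\Gamma$; for $\deg(c)\geq0$ this is trivial. An element $f\in D$ that is homogeneous for the degree is a linear combination of products of members of $\Gamma$, each product having the same degree as $f$. Therefore
\[
 \nu(f)\geq-\lambda\deg(f).
\]
If in addition $f\in\mathfrak{a}$, then $f=\sum c_if_i$, where the $c_i$ are arrows of degree $\geq0$ and the $f_i$ are homogeneous of degree at most $\deg(f)$. In this case
\[
 \nu(f)\geq1-\lambda\deg(f).
\]
But $\nu(g^k)=-\lambda\deg(g^k)$ for every $k\geq1$. So no power of $g$ lies in $\mathfrak{a}$, as claimed.

\medskip
\emph{Step 2: The remaining weights have no positive entries.}
Choose a minimal prime $\mathfrak{p}$ over $\mathfrak{a}$ with $g\notin\mathfrak{p}$. Since $\mathfrak{a}$ is $\mathbb{Z}^r$-homogeneous, so is $\mathfrak{p}$. The graded domain $D'=D/\mathfrak{p}$ is generated by arrows of negative degree, and $D'\neq\gf$. Its part of degree zero is $\gf$, and the sum $M'$ of its parts of negative degree is the image of $M$.

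By (\ref{E:zero}), the vector space $M'/M'^2$ is spanned by the arrows $c\not\sim0$ of negative degree. By the graded form of Nakayama's lemma, these arrows generate $D'$ as an algebra. Because $\beta$ is locked, it follows that every weight occurring in $D'$ lies in $-\mathbb{N}^r$.

\medskip
\emph{Step 3: Reduction to a single ray.}
The weights occurring in $D'$ span a nonzero rational polyhedral cone in the negative orthant. Choose an extremal ray of this cone, and let $-\bv$ be its primitive vector, so that $0\neq\bv\in\mathbb{N}^r$. As the ray is a face of the cone, the homogeneous elements of $D'$ with weights off the ray span an ideal. The quotient by this ideal is isomorphic to the subring of $D'$ spanned by the elements with weights on the ray. It is therefore a finitely generated domain different from $\gf$, and it has more than one $\gf$-point. We obtain a point $t\in Y$, with $t\neq t_\beta$, such that every arrow satisfies
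\[
 c^{\dv}_{\jv}(t)\neq0\ \Rightarrow\ \dv-\jv\ \text{is a positive integer multiple of}\ \bv.
\]

Since $t\neq t_\beta$, there is a $\dv\notin\beta$ with $F_{\dv}(t)\neq\xx^{\dv}$. Let $\xx^{\jv}$ be the monomial of least degree that occurs in $F_{\dv}(t)$. Then $\jv\in\beta$, and
\[
 F_{\dv}(t)=\xx^{\jv}\cdot\varphi(\xx^{\bv})\in I_t,
\]
where $\varphi$ is a polynomial in one variable with $\varphi(0)\neq0$. Now $t\in\PP^n_r$, so $\xx^{\bv}$ is nilpotent modulo $I_t$, and $\varphi(\xx^{\bv})$ is a unit modulo $I_t$. Hence $\xx^{\jv}\in I_t$. This is impossible, because $\beta$ is a basis of $\gf[\xx]/I_t$. Assertion (a) is proved.

\medskip
Finally, let $t$ be any point of $Y$. By (a) and (\ref{E:F}), every monomial of degree $\geq k$ is congruent modulo $I_t$ to a linear combination of members of $\beta$ of degree $\geq k$. These members are linearly independent modulo $I_t$, so they form a basis of $(\mm^k+I_t)/I_t$. This gives (b).
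\qedsymbol

\section{Quadratic monomial ideals}

\subsection{A sufficient condition for a graph to be locked}

A monomial ideal of finite colength that is generated by quadrics contains the squares of all the variables. It therefore has the form
\[
 I_G=(x_1^2,\dots,x_r^2)+(\,x_ix_k \mid i\neq k\text{ are not adjacent in }G\,)
\]
for a unique simple graph $G$ on the vertices $1,\dots,r$. The corresponding basis set $\beta_G$ consists of the squarefree monomials whose variables are pairwise adjacent.

\begin{lem}\label{lem:graph}
Suppose that $G$ has the following property:
\begin{equation}\label{E:graph}
 \parbox{4.3in}{for each ordered pair $(i,j)$ of distinct vertices, there is a vertex $l\neq i$ that is adjacent to $j$ and is not adjacent to $i$.}
\end{equation}
Then $\beta_G$ is locked.
\end{lem}

\emph{Proof:}
Suppose that $c\not\sim0$ is an arrow of negative degree whose head does not divide its tail. By Lemma \ref{lem:down}, we may assume that the tail is a generator $x_ix_k$ of $I_G$, where $i=k$ is allowed. The head is then a variable $x_j$ with $j\notin\{i,k\}$. Choose $l$ for the pair $(i,j)$ as in (\ref{E:graph}), and multiply by $x_l$. The result is an arrow with tail $x_ix_kx_l$ and head $x_jx_l\in\beta_G$.

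If $l\neq k$, this arrow exits on division by $x_k$, since $x_ix_l\in I_G$. If $l=k$, it exits on division by $x_i$, since $x_k^2\in I_G$ and $i\notin\{j,l\}$. In both cases $c\sim0$, a contradiction.
\qedsymbol

\begin{thm}\label{thm:almostall}
Let $r\geq2$. Among the $2^{\binom r2}$ monomial ideals of finite colength in $\gf[x_1,\dots,x_r]$ that are generated by quadrics, the proportion that lie on the curvilinear component is at most $r(r-1)(3/4)^{r-2}$.
\end{thm}

\emph{Proof:}
Choose $G$ uniformly at random, and fix $(i,j)$. Each of the other $r-2$ vertices is adjacent to $j$ and not to $i$ with probability $1/4$, and these events are independent. So (\ref{E:graph}) fails with probability at most $r(r-1)(3/4)^{r-2}$. When it holds, Lemma \ref{lem:graph} and Corollary \ref{cor:main} show that $I_G$ is not on the curvilinear component.
\qedsymbol

\subsection{Example: The pentagon}\label{SS:pentagon}

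Let $G$ be the cycle on the vertices $1,\dots,5$, read modulo $5$. Then
\[
 \beta=\beta_G=\{1,\ x_1,\dots,x_5,\ x_1x_2,\ x_2x_3,\ x_3x_4,\ x_4x_5,\ x_5x_1\}.
\]

\begin{prop}\label{prop:pentagon}
The only irreducible component of $\PP^{11}_5$ that contains $t_\beta$ is the $50$-dimensional Grassmannian
\[
 W=\{\,t\in\PP^{11}_5 \mid \mm^3\subseteq I_t\subseteq\mm^2\,\}.
\]
In particular, $t_\beta\notin\CC^{11}_5$.
\end{prop}

\emph{Proof:}
The two neighbors $j\pm1$ of $j$ both belong to $\{i-1,i,i+1\}$ only if $i=j$. Thus (\ref{E:graph}) holds, and $\beta$ is locked. The set $W$ is closed and irreducible, and it consists of all the points with Hilbert--Samuel function $h_\beta=(1,5,5)$. By Theorem \ref{thm:main}, a component through $t_\beta$ has a dense open subset inside $W$, and so it equals $W$.
\qedsymbol

\subsection{Example: The pentagon with extra variables}\label{SS:descent}

The argument of \cite{BS} first enlarges a given monomial algebra, using new variables, to one that is a limit of curvilinear algebras. It then descends this property to the original algebra. We do not attempt a line-by-line analysis of that argument. The following example shows, however, that the property does not descend along even the simplest enlargement.

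\begin{prop}
Let $\beta$ be the basis set of the pentagon, and let
\[
 \beta^+=\beta\cup\{x_6,x_7,\dots,x_{319}\}.
\]
Then $t_{\beta^+}\in\CC^{325}_{319}$.
\end{prop}

\emph{Proof:}
The integers $3^i$ and $3^i+3^k$, for $1\leq i\leq k\leq5$, are all different. For $0<u<325$, put
\[
 \psi(u)=
 \begin{cases}
 2 & \text{if $u=3^i$ with $1\leq i\leq5$,}\\
 4 & \text{if $u=3^i+3^k$ with $i$ and $k$ adjacent in the pentagon,}\\
 3 & \text{otherwise.}
 \end{cases}
\]
In $\gf[\epsilon,s]/(s^{325})$, let $b_u=\epsilon^{\psi(u)}s^u$. For $u+v<325$ we have
\[
 b_ub_v=\epsilon^{\psi(u)+\psi(v)-\psi(u+v)}\,b_{u+v}.
\]
The exponent of $\epsilon$ is non-negative, and it is zero exactly when $u=3^i$ and $v=3^k$ with $i$ and $k$ adjacent. So $1$ and the $b_u$ form a basis of a $\gf[\epsilon]$-subalgebra. Its fibers over $\epsilon\neq0$ are isomorphic to $\gf[s]/(s^{325})$, and its fiber over $\epsilon=0$ is the monomial algebra with basis $\beta^+$. The $319$ nilpotent elements $b_u$ with $\psi(u)\neq4$ generate that fiber, and hence all nearby fibers. They define a curve in $\CC^{325}_{319}$ through $t_{\beta^+}$.
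\qedsymbol

\section{Locked basis sets in four variables}\label{S:four}

We now construct locked basis sets in $x_1,\dots,x_4$ from subsets of a square grid.

\subsection{Notation}\label{SS:grid}

Fix an integer $p\geq2$, and set $N=p+1$. A \textbf{cell} is a pair $(i,j)$ of integers with $0\leq i,j\leq p$; it lies in row $i$ and column $j$. A \textbf{rectangle} is the set of cells lying in $u\geq1$ consecutive rows and $v\geq1$ consecutive columns, and its \textbf{size} is $u+v$. Put
\[
 X_i=x_1^{\,i}x_2^{\,p-i},\qquad Y_j=x_3^{\,j}x_4^{\,p-j}.
\]
For a set $V$ of cells, other than the whole grid, define the basis set
\[
 \beta(V)=\{\,\mu \mid \mu\text{ is a monomial dividing }X_iY_j\text{ for some cell }(i,j)\notin V\,\}.
\]

The \textbf{bidegree} of $\xx^{\dv}$ is $(d_1+d_2,\,d_3+d_4)$. Call $\xx^{\dv}$ \textbf{small} if both entries of its bidegree are at most $p$. A monomial that is not small is not in $\beta(V)$. A small monomial $\xx^{\dv}$ divides $X_iY_j$ exactly when $(i,j)$ lies in the rectangle
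\[
 [d_1,\,p-d_2]\times[d_3,\,p-d_4].
\]
This sets up a bijection between the small monomials and the rectangles, with the following properties:
\begin{equation}\label{E:dictionary}
 \parbox{4.3in}{the small monomials of degree $k$ correspond to the rectangles of size $2N-k$; a small monomial lies in $\beta(V)$ if and only if its rectangle is not contained in $V$.}
\end{equation}
In particular, if $\rho(V)$ denotes the number of rectangles contained in $V$, then
\begin{equation}\label{E:length}
 |\beta(V)|=\binom{N+1}{2}^2-\rho(V).
\end{equation}

We call $V$ \textbf{admissible} if it satisfies the following two conditions:
\begin{enumerate}
\item[(A1)] Every rectangle contained in $V$ has size at most $p$.
\item[(A2)] Let $K$ consist of one row or of two consecutive rows, and let $i$ be a row not in $K$. Then there is a column $j$ such that $(i,j)\in V$ and $(k,j)\notin V$ for all $k\in K$. The same holds with rows and columns interchanged.
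\end{enumerate}
By (\ref{E:dictionary}), condition (A1) implies that
\begin{equation}\label{E:low}
 \text{every small monomial of degree at most $p+1$ lies in $\beta(V)$.}
\end{equation}

\subsection{Admissible sets give locked basis sets}

\begin{thm}\label{thm:grid}
If $V$ is admissible, then $\beta=\beta(V)$ is locked.
\end{thm}

\emph{Proof:}
Let $c\not\sim0$ be an arrow of negative degree, with vector $(a_1,a_2,a_3,a_4)$. We must show that no entry of this vector is positive. Put
\[
 \alpha=a_1+a_2,\qquad \gamma=a_3+a_4,\qquad\text{so that }\alpha+\gamma\leq-1.
\]
Admissibility is preserved when the grid is transposed, which exchanges the pairs $(x_1,x_2)$ and $(x_3,x_4)$. We may therefore assume that $\alpha<0$. It is also preserved when the order of the rows is reversed, so we remain free to exchange $x_1$ and $x_2$.

The head of $c$ divides some $X_kY_j\in\beta$, so we can translate $c$, by multiplications alone, until its head is $X_kY_j$. The factor of the tail in the variables $x_1,x_2$ then has degree $p-\alpha>p$, and so it belongs to $I_\beta$. By Lemma \ref{lem:down}, we can translate further until the tail is equal to this factor. The head is now
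\[
 X_k\,x_3^{a_3}x_4^{a_4}\in\beta.
\]
In particular $a_3\geq0$, $a_4\geq0$, and $\gamma\leq p$. There are two cases.

\medskip
\emph{Case 1: $\alpha\leq-2$.}
We may assume that $a_1<0$. By Lemma \ref{lem:down}, translate the arrow so that its tail is a monomial of degree exactly $p+1$ in $x_1,x_2$. The product of the head and $x_2$ has bidegree $(p+2+\alpha,\ \gamma)$. This product is small and has degree at most $p+1$, so it lies in $\beta$, by (\ref{E:low}). We may thus multiply the arrow by $x_2$.

The tail is divisible by $x_1$, because $a_1<0$, and the quotient is again a monomial of degree $p+1$ in $x_1,x_2$. So on division by $x_1$ the arrow either exits, or becomes an arrow of the same kind as before whose head has smaller $x_1$-degree. After finitely many repetitions it exits. This contradicts $c\not\sim0$, so Case 1 does not occur.

\medskip
\emph{Case 2: $\alpha=-1$.}
Now $\gamma=0$, so $a_3=a_4=0$. Suppose that $a_1$ or $a_2$ is positive; we may assume that it is $a_2$. Our arrow, which we call $A_k$, has
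\[
 \text{head } X_k\quad\text{and}\quad\text{tail } x_1X_i,\qquad\text{where } k<i=k+a_2\leq p.
\]
Apply (A2) to the row $i$, with $K=\{k-1,k\}$ if $k>0$ and $K=\{0\}$ if $k=0$, and let $j$ be the column obtained. Since $X_kY_j\in\beta$, we may multiply $A_k$ by $Y_j$. The new tail divided by $x_1$ is $X_iY_j$, which lies in $I_\beta$ because $(i,j)\in V$.

If $k=0$, the arrow therefore exits on division by $x_1$. If $k>0$, divide by $x_1$ and then multiply by $x_2$. This yields the arrow with
\[
 \text{head } X_{k-1}Y_j\in\beta\quad\text{and}\quad\text{tail } x_2X_iY_j=x_1X_{i-1}Y_j.
\]
Since $x_1X_{i-1}\in I_\beta$, we may now divide by $Y_j$, and we arrive at $A_{k-1}$. By induction on $k$, we conclude that $c\sim0$. This contradiction shows that neither $a_1$ nor $a_2$ is positive, which completes the proof.
\qedsymbol

\subsection{Example: The diagonal}

Let $V=\{(i,i)\mid0\leq i\leq p\}$. The rectangles contained in $V$ are single cells, of size $2\leq p$, so (A1) holds. Condition (A2) holds with $j=i$. The ideal of $\beta(V)$ is
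\begin{equation}\label{E:diagonal}
 (x_1,x_2)^{p+1}+(x_3,x_4)^{p+1}+(x_1x_3,\,x_2x_4)^p.
\end{equation}
For $p=2$ it has Hilbert--Samuel function $(1,4,10,12,6)$ and colength $33$. Theorem \ref{thm:grid}, Lemma \ref{lem:morevars}, and Corollary \ref{cor:main} now give the following.

\begin{cor}\label{cor:four}
For $p\geq2$ and $r\geq4$, the monomial ideal generated by \emph{(\ref{E:diagonal})} and $x_5,\dots,x_r$ does not lie on the curvilinear component. In particular, \emph{(\ref{E:claim})} is false for every $r\geq4$. \qedsymbol
\end{cor}

\section{The number of components needed to cover the monomial points}

In view of Corollary \ref{cor:main}, our remaining task is to find many locked basis sets with the same cardinality and different Hilbert--Samuel functions.

\subsection{A family of admissible sets}

Keep the notation of Subsection \ref{SS:grid}. Assume that $N\geq30$, and put $m=\lfloor N/15\rfloor$. Define two sets of cells by
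\begin{align*}
 V_0&=\{\,(i,j)\mid j-i\equiv0,\ m,\ 3m,\text{ or }7m\pmod N\,\},\\
 B&=[0,\,m-1]\times[9m,\,10m-1].
\end{align*}

\begin{lem}\label{lem:block}
For every subset $F\subseteq B$, the set $V=V_0\cup F$ is admissible. The rectangles contained in $V$ are the $4N$ cells of $V_0$ and the rectangles contained in $F$.
\end{lem}

\emph{Proof:}
On $B$ we have $8m+1\leq j-i\leq10m-1$. A cell that shares a side with a cell of $V_0$ has $j-i$ congruent to one of $\pm1$, $m\pm1$, $3m\pm1$, $7m\pm1$. Since $m\geq2$ and $N\geq15m$, such a cell belongs neither to $V_0$ nor to $B$; also $V_0\cap B=\emptyset$. This proves the statement about rectangles. Condition (A1) follows, because a rectangle in $B$ has size at most $2m\leq p$.

The twelve differences of distinct members of $\{0,m,3m,7m\}$ are
\[
 \pm m,\ \pm2m,\ \pm3m,\ \pm4m,\ \pm6m,\ \pm7m,
\]
and they are distinct modulo $N$. Hence, for rows $i\neq k$, there is at most one column $j$ such that $(i,j)$ and $(k,j)$ both lie in $V_0$. Moreover, the four cells of $V_0$ in row $i$ are at least $m$ columns apart, so at least three of them lie in columns that do not meet $B$. Each of the one or two rows in $K$ rules out at most one of these columns, and any column that is left satisfies (A2). The same reasoning applies with rows and columns interchanged.
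\qedsymbol

\subsection{The main theorem}

\begin{thm}\label{thm:many}
There is an integer $n_0$ with the following property. For all $r\geq4$ and $n\geq n_0$, there are at least $2^{n^{1/4}/50}$ monomial ideals of colength $n$ in $\gf[x_1,\dots,x_r]$ such that no two of them lie on a common irreducible component of $\PP^n_r$, and none of them lies on $\CC^n_r$.
\end{thm}

\emph{Proof:}
By Lemma \ref{lem:morevars}, Corollary \ref{cor:main}, and Theorem \ref{thm:grid}, it is enough to find this many admissible sets $V$ for which $|\beta(V)|=n$ and the functions $h_{\beta(V)}$ are all different.

Put $b(N)=\binom{N+1}{2}^2-4N$, so that $b(N)-b(N-1)=N^3-4$. Given a large $n$, choose $N$ with $b(N-2)<n\leq b(N-1)$, and let $\Delta=b(N)-n$. Then
\[
 N\geq(4n)^{1/4}\qquad\text{and}\qquad N^3-4\leq\Delta\leq2N^3.
\]
By (\ref{E:length}) and Lemma \ref{lem:block}, a subset $F\subseteq B$ satisfies
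\[
 |\beta(V_0\cup F)|=n\ \Leftrightarrow\ \rho(F)=\Delta.
\]
Let $\ell=\lfloor m/4\rfloor=\lfloor N/60\rfloor$. For each subset
\[
 L\subseteq\{\ell+1,\dots,2\ell\}
\]
we build such a set $F_L$ out of horizontal bars, which record $L$, and squares, which correct the value of $\rho$.

\medskip
\emph{The bars.}
For each $l\in L$, place in $B$ a bar of $l$ consecutive cells of a single row. Use a different row for each bar, chosen from the rows $0,2,\dots,2\ell-2$. The bars contain
\[
 \sum_{l\in L}\binom{l+1}{2}\leq4\ell^3<N^3-4
\]
rectangles. So the number $\Delta'$ of rectangles that are still required satisfies $0<\Delta'\leq2N^3$.

\medskip
\emph{The squares.}
A square of side $k$ contains
\[
 q(k)=\binom{k+1}{2}^2=1^3+2^3+\dots+k^3
\]
rectangles. We write $\Delta'$ as a sum of numbers $q(k)$ greedily. If $\delta\geq1$ is the amount that remains, we subtract the largest $q(k)\leq\delta$. Then $1\leq k\leq(4\delta)^{1/4}$, and the new remainder is less than
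\[
 (k+1)^3\leq8k^3<23\,\delta^{3/4}.
\]
Each step thus at least halves the remainder, until it falls below an absolute constant. So we use $O(\log N)$ squares, each of side $O(N^{3/4})$, with absolute implied constants. For $N$ large, the squares can therefore be set side by side, with an empty column between neighbors, inside a square region of side less than $\ell/2$. Place this region in $B$, within the rows $2\ell,\dots,3\ell-1$.

\medskip
Let $F_L$ be the union of the bars and the squares. No two of these pieces touch, so every rectangle in $F_L$ lies in a single piece, and $\rho(F_L)=\Delta$. Hence $\beta_L=\beta(V_0\cup F_L)$ has $n$ members.

It remains to recover $L$ from $h_{\beta_L}$. For $v>\ell$, let $f(v)$ be the number of rectangles of size $v+1$ contained in $V_0\cup F_L$. By (\ref{E:dictionary}), these numbers are determined by $h_{\beta_L}$ and $N$. The cells of $V_0$ and the rectangles in the squares have size at most $\ell$, so only the bars contribute, and
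\[
 f(v)=\sum_{l\in L}\max(l-v+1,\,0).
\]
Thus $f(v)-2f(v+1)+f(v+2)$ equals $1$ if $v\in L$, and $0$ otherwise. We have obtained $2^\ell$ different Hilbert--Samuel functions, and
\[
 \ell\geq\frac{(4n)^{1/4}}{60}-1\geq\frac{n^{1/4}}{50}
\]
for all large $n$.
\qedsymbol

\end{document}
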